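\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\dot e_p}
\newcommand{\head}[1]{\medskip\noindent{\it #1.\textemdash}}

\title{Optimal bounds and exact expressions for entropy production\\ and free energy far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the entropy production rate $\ep(t)$ of a driven system can fall below its steady state value $\sigma$. For every finite Markov network, every initial condition and every time, we prove that $\ep\ge\sigma/(1+\sigma t_*/4)$, where $t_*$ is the longest mean first-passage time between two sites. For a Brownian ratchet with any number of sites, any potential and any temperature profile, we prove that $\ep\ge\sigma\tanh(A/4)/(A/4)$, where $A$ is the cycle affinity. Both bounds are optimal for all values of their parameters. They extend the minimum entropy production principle to arbitrarily strong driving. For all such ratchets we also express the accumulated entropy production in closed form through a free energy, and bound the entropy that can be saved by a choice of initial state. Finally, we show that the monotonic decay of $\ep$ reported for an exactly solvable three-state heat engine does not hold in general, even in that model.
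\end{abstract}

\section{Introduction}

An equilibrium state is singled out by a minimum principle. For a weakly driven system a similar role is played by Prigogine's principle, which says that the steady state minimizes the entropy production rate \cite{prig,km}. For master equations, with the rate written in Schnakenberg's form \cite{schn}, the principle holds to leading order in the driving and fails beyond it \cite{land,mn}. It is then natural to ask how large the failure can be.

Solvable ratchets offer a testing ground. Taye \cite{taye} obtained the entropy production rate $\ep(t)$, the entropy extraction rate $\dot h_d(t)$ and a free energy dissipation rate in closed form for a three-state Brownian heat engine started at one particular site. He concluded that $\ep(t)$ decreases to its steady state value $\sigma$, which would imply $\ep(t)\ge\sigma$. Later papers solved ratchets with other temperature profiles \cite{taye2,taye3}.

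For general networks, the split of $\ep$ into adiabatic and nonadiabatic parts \cite{gq,ev} led Hong, Jia, Zhu and Yong \cite{hong} to positive lower bounds. Their time-independent bound has a constant that depends on the rate matrix and on the initial distribution. The closest work to ours is that of Ray and Boyd \cite{rb}. They characterized the distribution that minimizes $\ep$ and studied the ratio $\sigma/\min\ep$ by numerical sampling. They found it close to one in large dense networks, and showed that a single slow state can make it arbitrarily large. To our knowledge, no optimal bound on this ratio has been given.

In this work we obtain two such bounds,
\begin{equation}
\frac{\sigma}{\ep(t)}\le 1+\frac{\sigma t_*}{4}\quad\text{(any network)},\qquad
\frac{\sigma}{\ep(t)}\le\frac A4\coth\frac A4\quad\text{(any ratchet)}.
\label{intro}
\end{equation}
The first says that the relative violation of Prigogine's principle is at most a quarter of the entropy produced, at steady state, during one passage time $t_*$. The second contains no kinetic parameter. Neither can be improved at any value of $\sigma t_*$ or $A$. The main new tool is an inequality for a single bond, Eq.~(\ref{bond}), which extracts the full steady state dissipation from an arbitrary distribution. We also evaluate the accumulated entropy production and extraction, which are displayed as time integrals in \cite{taye}, for ratchets of any size.

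Section 2 sets up the model, and Section 3 derives Eq.~(\ref{intro}). Section 4 treats the free energy and the accumulated entropy production. Section 5 returns to the three-state engine, and Section 6 concludes. The bond inequality is proved in Appendix A, and the examples that establish optimality are given in Appendix B.

\section{The model}

A particle hops on a connected graph with $N$ sites. The rate from $i$ to $j$ is $P_{ji}$, and both rates are positive on each bond. We set $k_B=1$. The probabilities obey
\begin{equation}
\dot p_i=\sum_{j\ne i}(P_{ij}p_j-P_{ji}p_i).
\end{equation}
With $c(X,Y)=(X-Y)\ln(X/Y)$, the entropy production and extraction rates are \cite{schn}
\begin{equation}
\ep=\sum_{i>j}c(p_iP_{ji},\,p_jP_{ij}),\qquad
\dot h_d=\sum_{i>j}(p_iP_{ji}-p_jP_{ij})\ln\frac{P_{ji}}{P_{ij}},
\end{equation}
where the sums run over bonds. The Gibbs entropy $S=-\sum_ip_i\ln p_i$ satisfies $\dot S=\ep-\dot h_d$. If some $p_i$ vanishes then $\ep=+\infty$, so in proving lower bounds we may take all $p_i>0$.

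Let $\pi$ be the steady state and $\sigma$ the value of $\ep$ at $p=\pi$. We assume $\sigma>0$ and write $\langle g\rangle=\sum_i\pi_ig_i$. The steady fluxes $K_{ji}=P_{ji}\pi_i$ are balanced at each site,
\begin{equation}
\sum_{j\ne i}K_{ji}=\sum_{j\ne i}K_{ij}.
\label{bal}
\end{equation}
Conversely, any positive distribution $\pi$ and any balanced fluxes define a model. In terms of $\psi_i=\sqrt{p_i/\pi_i}$,
\begin{equation}
\ep=\sum_{i>j}c(K_{ji}\psi_i^2,\,K_{ij}\psi_j^2),\qquad\langle\psi^2\rangle=1.
\end{equation}
We shall use the quadratic form
\begin{equation}
Q(\chi)=\sum_{i>j}\left(\sqrt{K_{ji}}\,\chi_i-\sqrt{K_{ij}}\,\chi_j\right)^2,
\end{equation}
which corresponds to the tilted generator of Lebowitz and Spohn \cite{ls} at its symmetric point. It is related to $\ep$ by the elementary formula
\begin{equation}
c(X^2,Y^2)=4(X-Y)^2\,u\coth u\ \ge\ 4(X-Y)^2,\qquad u=\tfrac12\ln(X/Y).
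\label{elem}
\end{equation}

\head{Passage times} Put $(Lg)_i=\sum_{j\ne i}P_{ji}(g_j-g_i)$. The mean time $t_i^B$ needed to reach a nonempty set $B$ from site $i$ vanishes on $B$, and satisfies $(Lt^B)_i=-1$ outside $B$. For $B=\{j\}$ we write $t_i^j$, and we define $t_*=\max_{i,j}t_i^j$.

\head{Ratchets} By a ratchet we mean a ring of $N\ge3$ sites, with site $N$ identified with site $0$. Suppose that the bond $(i,i+1)$ is coupled to a bath at temperature $T_i$, and that $\Delta U_i$ is the rise of the potential across it, load included. The cycle affinity is then
\begin{equation}
A=\sum_{i=0}^{N-1}\ln\frac{P_{i+1,i}}{P_{i,i+1}}=-\sum_{i=0}^{N-1}\frac{\Delta U_i}{T_i}.
\end{equation}
The rates are otherwise arbitrary. The Metropolis rule of \cite{taye} is the special case in which the larger rate on each bond equals $1/2$. Except in Section 5, we orient the ring so that $A>0$.

Write $a_i=K_{i+1,i}$ and $b_i=K_{i,i+1}$. The steady current $J=a_i-b_i$ is the same on all bonds. The bond forces $A_i=\ln(a_i/b_i)$ have the sign of $J$ and add up to $A$. Hence $J>0$, $A_i>0$ and $\sigma=JA$. For $0\le i\le N$ let $x_i=A_0+\dots+A_{i-1}$ and $z_i=e^{-x_i}$, so that $z_0=1$ and $z_N=e^{-A}$. Then
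\begin{equation}
a_i=\frac{Jz_i}{z_i-z_{i+1}},\qquad b_i=\frac{Jz_{i+1}}{z_i-z_{i+1}}.
\label{ab}
\end{equation}

\section{Derivation of the bounds on entropy production}

The results of this section involve only the distribution and the rates at one instant. They therefore also hold for time-dependent rates, with $\sigma$, $t_*$ and $A$ computed from the instantaneous rates.

\medskip\noindent{\bf Result 1.} {\it For every network and every distribution,
\begin{equation}
\frac1{\ep}\le\frac1\sigma+\frac{t_*}4.
\label{main}
\end{equation}
For any prescribed $\sigma>0$ and $\bar t>0$, the infimum of $\ep$ over all distributions and all networks with $t_*\le\bar t$ equals $\sigma/(1+\sigma\bar t/4)$.}

\medskip
We prove a stronger form, which is useful for large networks. Fix $0\le\delta<1$. Call a set $B$ \emph{large} if the bonds with at least one end in $B$ contribute more than $\delta\sigma$ to $\sigma$. Let $t_\delta$ be the maximum of $t_i^B$ over all sites $i$ and all large sets $B$. Clearly $t_\delta\le t_*$. We claim that
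\begin{equation}
\frac1{\ep}\le\frac1{(1-\delta)\sigma}+\frac{t_\delta}4,
\label{set}
\end{equation}
which gives Eq.~(\ref{main}) at $\delta=0$. Optimality is shown in Appendix B.

\head{Splitting the distribution at a level} Let $a,b,x,y,r>0$, and put $\xi=\max(x-r,0)$ and $\eta=\max(y-r,0)$. In Appendix A we prove that
\begin{equation}
c(ax^2,by^2)\ge r^2c(a,b)\,{\bf 1}_{\{x,y\ge r\}}
+4\big(\sqrt a\,\xi-\sqrt b\,\eta\big)^2+4r(a-b)(\xi-\eta).
\label{bond}
\end{equation}
Apply this on each bond with $a=K_{ji}$, $b=K_{ij}$, $x=\psi_i$ and $y=\psi_j$, and put $\chi_i=\max(\psi_i-r,0)$. The last term sums to $4r\sum_i\chi_i\sum_{j\ne i}(K_{ji}-K_{ij})$, which is zero by Eq.~(\ref{bal}). Therefore
\begin{equation}
\ep\ge r^2\sigma_r+4Q(\chi),
\label{split}
\end{equation}
where $\sigma_r$ is the part of $\sigma$ that comes from bonds with $\psi\ge r$ at both ends.

Among the values $\psi_i$, choose the largest $r$ for which $\sigma_r\ge(1-\delta)\sigma$. Such a value exists, since $r=\min_i\psi_i$ gives $\sigma_r=\sigma$. By maximality, the bonds with $\psi>r$ at both ends contribute less than $(1-\delta)\sigma$. Hence the set $B=\{i:\psi_i\le r\}$, on which $\chi$ vanishes, is large.

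\head{Cost of the part above the level} Here we use the test function argument of Donsker and Varadhan \cite{dv}. For any positive $g$,
\[
2\sqrt{K_{ji}K_{ij}}\,\chi_i\chi_j\le K_{ji}\chi_i^2\frac{g_j}{g_i}+K_{ij}\chi_j^2\frac{g_i}{g_j}.
\]
Expanding the squares in $Q$ thus gives $Q(\chi)\ge\sum_i\pi_i\chi_i^2(-Lg)_i/g_i$. Take $g=t^B+\varepsilon$. The sites of $B$ do not contribute, and $-Lg=1$ elsewhere. Letting $\varepsilon\to0$, we get
\begin{equation}
\langle\chi^2\rangle\le t_\delta\,Q(\chi).
\end{equation}

\head{Normalization} Since $\psi\le r+\chi$, the triangle inequality gives $1\le r+\langle\chi^2\rangle^{1/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}
1\le\Big(r+\sqrt{t_\delta Q(\chi)}\Big)^2
\le\left[\frac1{(1-\delta)\sigma}+\frac{t_\delta}4\right]\Big[(1-\delta)\sigma r^2+4Q(\chi)\Big].
\end{equation}
The last bracket is at most $\ep$ by Eq.~(\ref{split}). This proves Eq.~(\ref{set}).

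\head{Consequences} Equation (\ref{main}) implies $\sigma-\ep\le\sigma^2t_*/4$. Near equilibrium $\sigma$ is of second order in the driving, so this is Prigogine's principle with an explicit fourth-order error. Far from equilibrium it gives a converse to the slow-state example of \cite{rb}: the principle can fail strongly only if some passage time is long compared with $1/\sigma$.

For dense networks, Eq.~(\ref{set}) gives a bound that does not grow with $N$. Take a complete graph with all rates in $[k,\kappa k]$ and all $|\ln(K_{ji}/K_{ij})|\le m$. Stationarity gives $\pi_i(N-1)\le\kappa(1-\pi_i)$, so $\pi_i\le\kappa/N$. Since $c(a,b)\le\max(a,b)\ln^2(a/b)$, each bond contributes at most $\kappa^2km^2/N$ to $\sigma$. A large set therefore has $|B|>\delta\sigma/(\kappa^2km^2)$. It is entered at rate at least $k|B|$ from every other site, so $\sigma t_\delta\le\kappa^2m^2/\delta$. Minimizing Eq.~(\ref{set}) over $\delta$, we find
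\begin{equation}
\sigma/\ep\le(1+\kappa m/2)^2 .
\end{equation}

For ratchets, the kinetics can be eliminated altogether.

\medskip\noindent{\bf Result 2.} {\it For every ratchet and every distribution,
\begin{equation}
\ep\ \ge\ 4J\tanh(A/4)\,\max_i\frac{p_i}{\pi_i}\ \ge\ \sigma\,\frac{\tanh(A/4)}{A/4}.
\label{ring}
\end{equation}
For each $A>0$, the infimum of $\ep/\sigma$ over all distributions and all ratchets of affinity $A$ equals $\tanh(A/4)/(A/4)$. This remains true if only Metropolis rates are allowed.}

\medskip
Label the sites so that $\psi_0=\psi_N$ is the largest value of $\psi$, and put $y_i=\psi_i\sqrt{z_i}$. Equations (\ref{elem}) and (\ref{ab}) and the Cauchy--Schwarz inequality give
\begin{equation}
\frac{\ep}{4}\ge Q(\psi)=J\sum_{i=0}^{N-1}\frac{(y_i-y_{i+1})^2}{z_i-z_{i+1}}
\ge J\,\frac{(y_0-y_N)^2}{z_0-z_N}
=J\psi_0^2\,\frac{(1-e^{-A/2})^2}{1-e^{-A}}.
\label{cs}
\end{equation}
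The last fraction is $\tanh(A/4)$, and $\psi_0^2\ge\langle\psi^2\rangle=1$. This proves Eq.~(\ref{ring}). Optimality is shown in Appendix B.

Thus the relative undershoot $1-\ep/\sigma$ never exceeds $A^2/48$. At strong driving the guaranteed rate is close to $4J$, that is, $4k_B$ per steady state cycle time. Affinity-dependent bounds are familiar for the fluctuations of stationary currents \cite{pbs,wb}. Equation (\ref{ring}) concerns instead the mean dissipation of arbitrary transient states.

No graph with a cycle, other than a ring, admits a positive bound on $\ep/\sigma$ in terms of an upper bound on the affinities alone. To see this we use the slow-state mechanism of \cite{rb}. Such a graph has a cycle that misses some site $v$. Take $\pi$ uniform, with fluxes $a>b$ in the two directions around that cycle and flux $\varepsilon$ in both directions on all other bonds. All cycle affinities are at most $N\ln(a/b)$, and $\sigma>0$ does not depend on $\varepsilon$. Yet the distribution with $p_i=\varepsilon$ for $i\ne v$ has $\ep=O(\varepsilon|\ln\varepsilon|)$.

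\section{Free energy and accumulated entropy production}

The rates are now constant in time. Let $\Delta e_p(t)$ and $\Delta h_d(t)$ be the integrals of $\ep$ and $\dot h_d$ over $[0,t]$. We start from the known decomposition \cite{gq,ev}
\begin{equation}
\ep=\sum_ip_iw_i-\dot D,\qquad
w_i=\sum_{j\ne i}P_{ji}\ln\frac{K_{ji}}{K_{ij}},\qquad
D=\sum_ip_i\ln\frac{p_i}{\pi_i},
\label{dec}
\end{equation}
in which $\langle w\rangle=\sigma$ and $\dot D\le0$. Also $w_i\ge0$, by Eq.~(\ref{bal}) and the inequality $X\ln(X/Y)\ge X-Y$.

Let $\phi$ solve the Poisson equation $L\phi=\sigma-w$, which fixes it up to a constant. Define the dimensionless free energy
\begin{equation}
F[p]=D+\sum_ip_i\phi_i=\sum_ip_i(\phi_i-\ln\pi_i)-S.
\end{equation}
For an isothermal system without load, this is $(U-TS)/T$ up to a constant. In general Eq.~(\ref{dec}) gives $\dot F=\sigma-\ep$, so Results 1 and 2 limit how fast $F$ can rise. Integration yields
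\begin{align}
\Delta e_p(t)&=\sigma t+F[p(0)]-F[p(t)],\label{dep}\\
\Delta h_d(t)&=\sigma t+\sum_i\,[p_i(0)-p_i(t)](\phi_i-\ln\pi_i).\label{dhd}
\end{align}

This construction is the quasipotential method of Khodabandehlou, Maes and Neto\v cn\'y \cite{kmn}, who express $\phi$ through passage times and bound its variation by $t_*\max_i|w_i-\sigma|$. For rings, quasipotentials have been written as sums over pairs of trees \cite{km2}. What we add is a single-sum formula for ratchets, and bounds that involve only $\sigma t_*$ or only $A$. Define
\begin{equation}
G(x)=C(1-e^{-x})-x\quad(0\le x\le A),\qquad C=\frac{A}{1-e^{-A}},
\label{G}
\end{equation}
and extend $G$ with period $A$. On $[0,A]$ it is concave and vanishes at both ends. Its maximum, reached at $x=\ln C$, is
\begin{equation}
\omega(A)=C-1-\ln C .
\end{equation}

\noindent{\bf Result 3.} {\it For every network, initial distribution and time,
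\begin{equation}
\Delta e_p(t)\ge\sigma\,(t-t_*).
\label{lag}
\end{equation}
For every ratchet, Eqs.~(\ref{dep}) and (\ref{dhd}) hold with
\begin{equation}
\phi_i=\sum_{j=0}^{N-1}\pi_j\,G(x_i-x_j),
\label{phi}
\end{equation}
and
\begin{equation}
-\omega(A)\le\Delta e_p(t)-\sigma t\le\omega(A)+D(0).
\label{two}
\end{equation}
The largest permanent saving, $R=\max_{p(0)}\lim_{t\to\infty}[\sigma t-\Delta e_p(t)]$, obeys
\begin{equation}
R=\langle\phi\rangle+\ln\langle e^{-\phi}\rangle
\le\min\left\{\frac{A^4}{512},\ \frac{N-1}{2N}\,A\tanh\frac A4\right\}.
\label{R}
\end{equation}}

\head{General networks} Since $\langle Lt^j\rangle=0$, we have $(Lt^j)_i=\delta_{ij}/\pi_j-1$. As in \cite{kmn}, it follows that $\phi_i=-\sum_j\pi_jw_jt_i^j$ solves the Poisson equation. Because $w\ge0$, this solution lies in $[-\sigma t_*,0]$. Equation (\ref{lag}) now follows from Eq.~(\ref{dep}) and $D(t)\le D(0)$.

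\head{Ratchets} Put $g_i=G(x_i)$. By Eq.~(\ref{ab}),
\begin{align*}
a_i(g_{i+1}-g_i)&=CJz_i-a_iA_i &&(0\le i\le N-1),\\
b_{i-1}(g_{i-1}-g_i)&=-CJz_i+b_{i-1}A_{i-1} &&(1\le i\le N).
\end{align*}
The sum of the two lines is $\pi_i(Lg)_i$, while $a_iA_i-b_{i-1}A_{i-1}=\pi_iw_i$. The terms in $z_i$ cancel except at the site $0\equiv N$, where they leave $CJ(z_0-z_N)=\sigma$. Moving the origin to site $j$, we see that $g_i^{(j)}=G(x_i-x_j)$ satisfies
\[
\pi_i(Lg^{(j)})_i=\sigma\delta_{ij}-\pi_iw_i .
\]
Multiplying by $\pi_j$ and summing over $j$ proves Eq.~(\ref{phi}). Hence $0\le\phi_i\le\omega(A)$. Equation (\ref{two}) follows from Eq.~(\ref{dep}) and $0\le D(t)\le D(0)$.

\head{Permanent saving} The quantity $F[p]+\ln\langle e^{-\phi}\rangle$ is the relative entropy of $p$ with respect to the distribution proportional to $\pi_ie^{-\phi_i}$. That distribution is therefore the best initial state, in line with the general theory of \cite{kw}. This gives the equality in Eq.~(\ref{R}).

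Hoeffding's lemma \cite{hoef} states that $\mathbb EZ+\ln\mathbb Ee^{-Z}\le\ell^2/8$ whenever $Z$ lies in an interval of length $\ell$. If $Z=A$ with probability $(1-e^{-x})/(1-e^{-A})$ and $Z=0$ otherwise, the left side is $G(x)$. Hence $\omega(A)\le A^2/8$. A second application, with $Z=\phi$, gives $R\le\omega(A)^2/8\le A^4/512$.

For the other bound, note that $\phi\ge0$ and $G(0)=0$. Concavity gives $G(x)+G(-x)\le2G(A/2)=A\tanh(A/4)$. Thus
\[
R\le\langle\phi\rangle=\sum_{i\ne j}\pi_i\pi_jG(x_i-x_j)
\le\frac12\Big(1-\sum_i\pi_i^2\Big)A\tanh\frac A4 ,
\]
and $\sum_i\pi_i^2\ge1/N$ completes the proof.

\medskip
Since $\omega(A)<A$, no preparation of a ratchet saves as much as the dissipation of one cycle, and less than half of that amount can be saved for good. Appendix B shows that the upper bound in Eq.~(\ref{two}) is optimal for every $A$ and $N$. It also shows that the factor $(N-1)/2N$ is optimal for every $N$, and that the terms $\sigma t_*$ and $\omega(A)$ in the two lower bounds cannot be multiplied by any constant smaller than one.

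\section{Undershoot in the three-state heat engine}

The engine of \cite{taye} has sites $1,2,3$ and rates
\begin{equation}
P_{21}=\frac\alpha2,\qquad P_{32}=\frac\beta2,\qquad P_{31}=\frac\gamma2,\qquad P_{12}=P_{23}=P_{13}=\frac12 .
\end{equation}
Here $\alpha=e^{-(E+f)/T_c}$, $\beta=e^{-(E+f)/T_h}$ and $\gamma=e^{-(2E-f)/T_c}$. The potential step is $E>0$, the load satisfies $0\le f<2E$, and $T_h\ge T_c$. The steady state is
\begin{equation}
\pi_1=\frac1{1+\alpha+\gamma},\qquad
\pi_2=\frac{2\alpha+\gamma}{2+\beta}\,\pi_1,\qquad
\pi_3=\frac{\gamma+\alpha\beta+\beta\gamma}{2+\beta}\,\pi_1 .
\end{equation}
The bond forces are $A_1=\ln(\alpha\pi_1/\pi_2)$, $A_2=\ln(\beta\pi_2/\pi_3)$ and $A_3=\ln[\pi_3/(\gamma\pi_1)]$. Their sum is $A=(E-2f)/T_c-(E+f)/T_h$. With cyclic indices, Eq.~(\ref{phi}) reads
\begin{equation}
\phi_i=\pi_{i+1}G(A-A_i)+\pi_{i-1}G(A_{i-1}).
\end{equation}
This also holds for $A<0$, with $G$ given by the expression in Eq.~(\ref{G}), because the verification of Eq.~(\ref{phi}) did not use the sign of $A$.

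\head{Relaxation} Let $q_i=p_i-\pi_i$, $\lambda_1=(1+\alpha+\gamma)/2$ and $\lambda_2=(2+\beta)/2$. Then $\lambda_1<\lambda_2$, since $\alpha\le\beta$ and $\gamma<1$. The master equation becomes $\dot q_1=-\lambda_1q_1$ and $\dot q_3=-\frac12(\beta-\gamma)q_1-\lambda_2q_3$. For any initial state its solution is
\begin{equation}
q_1(t)=q_1(0)e^{-\lambda_1t},\qquad
q_3(t)=-\theta q_1(t)+[q_3(0)+\theta q_1(0)]e^{-\lambda_2t},
\end{equation}
with $\theta=(\beta-\gamma)/(1+\beta-\alpha-\gamma)$ and $q_2=-q_1-q_3$. Equations (\ref{dep}) and (\ref{dhd}) are now elementary functions of $t$.

In Eq.~(\ref{dec}) the term $\dot D$ is quadratic in $q$. Hence at long times
\[
\ep-\sigma=q_1(t)\,[w_1-(1-\theta)w_2-\theta w_3]+o(e^{-\lambda_1t}).
\]
Inserting $2w_1=\alpha A_1-\gamma A_3$, $2w_2=\beta A_2-A_1$ and $2w_3=A_3-A_2$, we obtain
\begin{align}
\ep(t)-\sigma&=\frac{[\pi_1-p_1(0)]\,M}{4(\lambda_2-\lambda_1)}\,e^{-\lambda_1t}+o(e^{-\lambda_1t}),\label{tail}\\
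M&=(1+\alpha+\gamma)\big[(\beta-\gamma)A_3-(1-\alpha)A_1\big]-(\alpha\beta-\gamma)A .
\end{align}
When the amplitude in Eq.~(\ref{tail}) is negative, $\ep$ approaches $\sigma$ from below and cannot be a decreasing function of time.

\medskip\noindent{\bf Result 4.} {\it Let the particle start at site 2, as in \cite{taye}, and let $E>2T_c/3$. If $f$ is close enough to $2E$ and $T_h$ is close enough to $T_c$, then $\ep(t)<\sigma$ for all large $t$. Moreover, for almost all parameter values, one of the starting sites 1 and 2 gives $\ep(t)<\sigma$ for all large $t$.}

\medskip
Indeed, at $f=2E$ and $T_h=T_c$ we have $\gamma=1$ and $\beta=\alpha=e^{-3E/T_c}$. There $M=(1-\alpha)[(2+\alpha)A_2-A]$, that is,
\begin{equation}
M=(1-\alpha)\left[\alpha\ln\alpha+(2+\alpha)\ln\frac{1+2\alpha}{1+\alpha+\alpha^2}\right]
\le\alpha(1-\alpha)(\ln\alpha+2)<0 .
\end{equation}
We used that the last logarithm in the bracket is at most $\alpha(1-\alpha)$, and that $(2+\alpha)(1-\alpha)\le2$. By continuity $M<0$ at nearby parameters, which proves the first statement. Next, $M$ is analytic on the connected parameter domain and is not identically zero, so it vanishes only on a set of measure zero. The factor $\pi_1-p_1(0)$ has opposite signs for the two starting sites, which proves the second statement.

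This does not contradict the particular curves plotted in \cite{taye}, but it shows that $\ep\ge\sigma$ must be replaced by Eq.~(\ref{ring}). For example, the values $E=2T_c$, $T_h=3T_c$ and $f=0$ used there give $A=4/3$. Then $\ep(t)\ge3\sigma\tanh(1/3)>26\sigma/27$ at all times and for all initial states.

\section{Summary and conclusion}

The entropy production rate of a driven system can fall below its steady state value, and it does so already in the three-state heat engine. We have found the exact limits of this effect. The ratio $\sigma/\ep$ is at most $1+\sigma t_*/4$ on any network and at most $(A/4)\coth(A/4)$ on any ratchet, and neither function can be lowered. For ratchets of any size, the accumulated entropy production and extraction follow from the explicit potential (\ref{phi}).

Both optimal bounds are approached by networks with many sites. We have not determined the best bounds at a fixed $N$, and we do not claim that the constant $1/512$ in Eq.~(\ref{R}) is optimal.

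\section*{Appendix A}

Here we prove Eq.~(\ref{bond}). Both sides are homogeneous of degree two in $(x,y,r)$, so we set $r=1$. Both sides are also unchanged by the exchange $(a,x)\leftrightarrow(b,y)$. If $x,y<1$, the right side is zero and there is nothing to prove.

\head{The case $x\ge1>y$} The right side equals $4(x-1)(ax-b)$, so we may assume $ax>b$. Then $\sqrt a\,x\ge\sqrt{ax}>\sqrt b>\sqrt b\,y$, and Eq.~(\ref{elem}) gives
\[
c(ax^2,by^2)\ge4\big(\sqrt a\,x-\sqrt b\big)^2=4(x-1)(ax-b)+4x\big(\sqrt a-\sqrt b\big)^2 .
\]

\head{The case $x,y\ge1$} By symmetry we may assume $a\ge b$. Put $\mu=\sqrt a$, $\nu=\sqrt b$ and
\[
H(X,Y)=c(X^2,Y^2)-4(X-Y)^2\ge0 .
\]
Since $\mu x-\nu y=(\mu-\nu)+(\mu\xi-\nu\eta)$, the left side of Eq.~(\ref{bond}) minus the right side equals
\begin{equation}
H(\mu x,\nu y)-H(\mu,\nu)+4(\mu-\nu)^2(\xi+\eta).
\label{diff}
\end{equation}
We need two properties of $H$ in the region $X\ge Y$. First, $H=4(X-Y)^2(u\coth u-1)$ increases with $X$, because both factors do. Second, the inequality $Y\ln(X/Y)\le X-Y$ gives
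\begin{equation}
-Y\,\partial_YH=4Y^2\ln\frac XY+2(X^2-Y^2)-8Y(X-Y)\le2(X-Y)^2 .
\label{der}
\end{equation}
Let $Y_*=\min(\mu,\nu y)$. Then $H(\mu x,\nu y)\ge H(\mu,Y_*)$. This follows from the first property if $\nu y\le\mu$, and from $H(\mu,\mu)=0$ otherwise. Now set $X=\mu$ in Eq.~(\ref{der}), divide by $Y$ and integrate from $\nu$ to $Y_*$:
\[
H(\mu,\nu)-H(\mu,Y_*)\le2(\mu-\nu)^2\ln\frac{Y_*}\nu\le2(\mu-\nu)^2\ln y\le2(\mu-\nu)^2\eta .
\]
Hence the expression (\ref{diff}) is nonnegative, which completes the proof.

\section*{Appendix B}

Here we construct the examples that establish optimality.

\head{Result 1} Join the sites $0,1,\dots,n$ in a chain, with flux $n/\bar t$ in both directions on each bond. Attach the triangle $n\to n+1\to n+2\to n$, with forward flux $a>n$ and backward flux $n$, and choose $a$ so that $3c(a,n)=\sigma$. Put $\pi_i=\varepsilon$ for all $i\ne0$.

The passage times to a site $v$ solve $\sum_jK_{ji}(t_i^v-t_j^v)=\pi_i$ for $i\ne v$. The matrix of this system does not depend on $\varepsilon$, so the limit $\varepsilon\to0$ is found by setting $\pi_i=\delta_{i0}$. For $v\le n$ the solution is $t_i^v=\max(v-i,0)\,\bar t/n$. For $v>n$ it is $t_i^v=t_n^v+(n-i)\bar t/n$ along the chain. If $v'$ is the remaining site of the triangle, the equation at $v'$ places $t^v_{v'}$ between $0$ and $t_n^v$. The equation at $n$ reads
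\[
K_{vn}t_n^v+K_{v'n}(t_n^v-t_{v'}^v)=1,
\]
so $t_n^v\le1/n$. The limit of $t_*$ therefore lies in $[\bar t,\bar t+1/n]$.

Let $r=1/(1+\sigma\bar t/4)$. Take $p_i\propto\pi_i\chi_i^2$, with $\chi_i=1-(1-r)i/n$ on the chain and $\chi_i=r$ on the triangle. The normalizing factor tends to one as $\varepsilon\to0$. If we then let $n\to\infty$, Eq.~(\ref{elem}) gives
\[
\ep\to r^2\sigma+\frac{4(1-r)^2}{\bar t}=\frac\sigma{1+\sigma\bar t/4}.
\]
To meet the constraint $t_*\le\bar t$ exactly, carry out the construction with a smaller value in place of $\bar t$, and let that value increase to $\bar t$.

\head{Result 2} On any ratchet take $p_i\propto\pi_i\chi_i^2$, where
\[
\chi_i=\frac{\cosh(x_i/2-A/4)}{\cosh(A/4)} .
\]
Then $\chi_0=\chi_N=1$, and $\chi_i\sqrt{z_i}$ is an affine function of $z_i$. The Cauchy--Schwarz step in Eq.~(\ref{cs}) is therefore an equality, and $Q(\chi)=J\tanh(A/4)$. Moreover $|\ln(\chi_i/\chi_{i+1})|\le A_i/2$, so on the bond $(i,i+1)$ the variable $u$ of Eq.~(\ref{elem}) lies in $[0,A_i/2]$. With $s=\max_iA_i$ and $\langle\chi^2\rangle\ge\pi_0$, we get
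\begin{equation}
\ep\le\frac{(s/2)\coth(s/2)}{\pi_0}\;4J\tanh\frac A4 .
\label{upper}
\end{equation}

It remains to make $s$ small and $\pi_0$ close to one. Consider a uniformly tilted lattice with one deep trap. All forward rates are $1/2$ and all backward rates are $e^{-s}/2$, except for
\[
P_{1,0}=\frac\varepsilon2(2-e^{-s}),\qquad P_{0,1}=\frac12,\qquad P_{N-1,0}=\frac\varepsilon2e^{-s}.
\]
For $\varepsilon<1/2$ these are Metropolis rates. The steady state has $\pi_i=\varepsilon\pi_0$ for $i\ne0$, since every bond then carries the current $\varepsilon\pi_0(1-e^{-s})/2$. The forces are $A_0=\ln(2-e^{-s})\le s$ and $A_i=s$ for $i\ge1$. Choose $s$ so that they add up to $A$, which gives $s\le A/(N-1)$. As $\varepsilon\to0$ and then $N\to\infty$, the prefactor in Eq.~(\ref{upper}) tends to one.

\head{Result 3} Fix $A$ and $N$, take $A_0=\ln C$, and start the particle at site 1. As $t\to\infty$,
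\[
\Delta e_p-\sigma t-D(0)\to\phi_1-\langle\phi\rangle .
\]
When $\pi_0\to1$ this tends to $G(\ln C)=\omega(A)$. Hence the upper bound in Eq.~(\ref{two}) is optimal.

For the other claims take $J=1$, $\pi_i=1/N$ and $A_0=\dots=A_{N-2}=\sqrt A$, and let $A\to\infty$ at fixed $N$. Then $G(x_i-x_j)/A$ tends to one for $i>j$ and to zero for $i\le j$. Hence $\phi_i/A\to i/N$, and $R/A\to(N-1)/2N$.

In the same limit the particle hops only forward, at rate $N$. Thus $t_*\to(N-1)/N$, while $\sigma=A$, $\omega(A)/A\to1$ and $w_i/A\to N\delta_{i,N-1}$. Start the particle at site 0, so that $D\le\ln N$. By Eq.~(\ref{dec}), $\Delta e_p(t)/A$ tends to $N\int_0^tp_{N-1}\,dt'$, the mean number of completed turns. The number of hops is Poisson distributed with mean $Nt$. For $t<1$, Chebyshev's inequality bounds the mean number of turns by $\sum_{k\ge1}t/[N(k-t)^2]$, which vanishes as $N\to\infty$. Taking $t$ close to one, we can therefore bring the ratio of $\sigma t-\Delta e_p(t)$ to either $\sigma t_*$ or $\omega(A)$ arbitrarily close to one.

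\end{document}
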